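\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1}.}

\title{Output-Sensitive Computation of Maximal Groups in Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A group in a set of trajectories consists of at least $m$ entities that stay connected for at least time $\delta$. For $n$ trajectories with $\tau$ edges each, Buchin, Buchin, van Kreveld, Speckmann, and Staals list all maximal groups in $O(\tau n^3+N)$ time, and all maximal robust groups in $O(\tau n^3\log n+N)$ time, where $N$ is the size of the output. We improve both bounds to $O(\tau n^2\log n+N)$, for all values of the parameters. Up to a constant factor, this is the time their algorithm takes to build the Reeb graph plus the time needed to write down the answer. If each of the $K$ maximal groups is described by its interval, its size, and one member, the time becomes $O(\tau n^2\log n\log(2n/m)+K)$, and also $O(\tau n^2\log n+mK)$ for inputs in general position. The algorithms are deterministic and apply to any graph whose edges are present during given time intervals.
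\end{abstract}

\section{Introduction}

Tracking devices on animals, vehicles, and people produce large collections of trajectories. One of the first questions asked of such a collection is who moves with whom. Buchin et al.~\cite{bbkss} made this question precise with the \emph{trajectory grouping structure}. Their groups are governed by a distance $\eps$, a minimum size $m$, and a minimum duration $\delta$. A fourth parameter $\alpha$ allows \emph{robust} groups to survive short interruptions. They proved that $n$ trajectories with $\tau$ edges each have $\Theta(\tau n^3)$ maximal groups in the worst case. They list these groups in $O(\tau n^3+N)$ time, and the robust ones in $O(\tau n^3\log n+N)$ time, where $N$ is the output size.

The purpose of $m$ and $\delta$ is to single out a few significant groups, but their algorithm does not profit from this. It visits every group that is maximal for $m=1$ and $\delta=0$, and tests it against the two thresholds. Without thresholds this work can be charged to the output. With thresholds it cannot: if we take their lower bound construction and let $\delta$ be the whole time span, then $N\le n$, and yet $\Omega(\tau n^3)$ groups are visited. We show how to avoid the groups that are not asked for.

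Later work has extended the model to geodesic distances~\cite{geodesic} and studied a more restrictive notion of a group~\cite{refined}. Van Goethem et al.~\cite{interactive} show that the $\Omega(\tau n^3)$ bound holds already on the line. They also support interactive changes of the parameters in an output-sensitive way, but only after computing the groups for all parameter values. Similar objects occur as persistent connected components of dynamic graphs~\cite{vernet} and as maximal perfect haplotype blocks~\cite{alanko}. The latter can be found in time linear in the size of an input matrix, which in our setting would have $n$ rows and up to $\Theta(\tau n^2)$ columns. To our knowledge, the bounds of~\cite{bbkss} have remained the best ones for their problem.

\paragraph{Contributions}
We cut the time axis recursively. At each cut, one forest describes how the components refine toward the past and another how they refine toward the future. The maximal groups that cross the cut correspond to certain pairs of nodes, one from each forest. Our main contribution is a method that finds the pairs meeting both thresholds without enumerating the others.

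Several ingredients come from earlier work. The forests are versions of the grouping trees of~\cite{bbkss}. We keep them small with the contraction scheme of Eppstein~\cite{eppstein}, which Karczmarz and {\L}\k{a}cki~\cite{timelines} adapted to test whether two given vertices stay connected during an interval. Gagie et al.~\cite{hia} apply heavy paths~\cite{st} to two trees on the same leaves, in order to find a heaviest pair of nodes with a common leaf. The recursion in Section~\ref{sec:merge} is modeled on the usual way of merging tries; see for example~\cite{mergeable}.

\paragraph{A Definition for a Group}
We use the definitions of~\cite{bbkss}. Let $\X$ be a set of $n\ge2$ entities in $\R^d$, for fixed $d$, that move linearly between the time stamps $t_0<\dots<t_\tau$. Two entities are \emph{directly connected} when their distance is at most $2\eps$. Let $H(t)$ be the graph of this relation at time $t$. Its connected components are the \emph{components at $t$}. A set is \emph{together} on an interval $I$ if at every time in $I$ it is contained in a component.

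Fix $1\le m\le n$ and $\delta\ge0$. A \emph{group} is a pair $(G,[s,e])$ with $|G|\ge m$ and $e-s\ge\delta$, such that $G$ is together on $[s,e]\subseteq[t_0,t_\tau]$. It is \emph{maximal} if no other group $(G',I')$ has $G\subseteq G'$ and $[s,e]\subseteq I'$. We write $K$ for the number of maximal groups and $N$ for the sum of their sizes. Both refer to the given $m$ and $\delta$.

To \emph{list} a group is to output its interval and all its members. To \emph{report} it is to output its interval, its size, and one member; this determines a maximal group. The input is in \emph{general position} if, for $t_0<t<t_\tau$, every component at $t$ is the union of at most two components just before $t$, and of at most two just after $t$. This is assumed in~\cite{bbkss}, where it gives the merge and split vertices of the Reeb graph degree three. We use it only where we say so. We work on a real RAM with the usual word operations on indices, and assume that event times, possibly shifted by $\delta$ or $\alpha$, can be compared in constant time.

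\paragraph{Results and Organization}
Section~\ref{sec:represent} expresses maximal groups as pairs of nodes in two forests. Section~\ref{sec:compute} shows that all maximal groups can be
\begin{itemize}
\item listed in $O(\tau n^2\log n+N)$ time,
\item reported in $O(\tau n^2\log n\log(2n/m)+K)$ time, and
\item reported in $O(\tau n^2\log n+mK)$ time if the input is in general position.
\end{itemize}
Section~\ref{sec:robust} obtains the same bounds for robust groups (Theorem~\ref{thm:main}). It also derives bounds for finding a largest group and for inputs in which few entities meet. The bound $O(\tau n^2\log n+K)$ for all $m$ remains open; we return to it in Section~\ref{sec:conclusion}.

\section{Representing the Maximal Groups}\label{sec:represent}

A \emph{contact} is a pair of entities together with a maximal interval on which they are directly connected. This interval is closed, and we call it the \emph{lifetime} of the contact. Between consecutive time stamps the distance of two entities is a convex function, so the number $M$ of contacts is at most $\tau\binom n2$. We compute all contacts, and sort the endpoints of their lifetimes one time step after the other, in $O(\tau n^2\log n)$ time. From here on we use only that lifetimes are closed and that those of the same pair are disjoint.

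The endpoints that lie in $(t_0,t_\tau)$ are the \emph{event times}. For an interval $J$, let $U(J)$ be the number of endpoints in $J$, counted with multiplicity. The \emph{blocks} of $J$ are the maximal sets that are together on $J$; they partition $\X$. We use three simple facts.
\begin{itemize}
\item If $J\cup J'$ is an interval, its blocks are the nonempty intersections of a block of $J$ with a block of $J'$.
\item An interval and its closure have the same blocks, because $H(t)$ contains the graphs just before and just after $t$.
\item A group $(G,I)$ is maximal if and only if $G$ is a block of $I$ and is not together on any larger interval. In particular, each endpoint of $I$ is then $t_0$, $t_\tau$, or an event time.
\end{itemize}
A maximal group is \emph{interior} if it starts after $t_0$ and ends before $t_\tau$. The others will be easy to find.

\subsection{The Windows}

We select some event times as \emph{checkpoints}. The first event time is a checkpoint. After a checkpoint $c$, the next one is the first event time $c'>c$ with $c'\ge c+\delta$.

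Next we build a binary tree of open intervals, called \emph{windows}, with root $(t_0,t_\tau)$. A window without event times is a leaf. Any other window $W=(a,b)$ has an \emph{anchor} $c$ and the children $(a,c)$ and $(c,b)$. The anchor is the median checkpoint in $W$ if $W$ contains a checkpoint, and the median event time in $W$ otherwise. A group with interval $[s,e]$ \emph{belongs to} $W$ if $a<s\le c\le e<b$.

\begin{lemma}\label{lem:windows}
There are $O(1+M)$ windows, and the following hold.
\begin{enumerate}
\item[(i)] Every interior maximal group belongs to exactly one window, whose anchor is a checkpoint.
\item[(ii)] $\sum_W\min\{n^2,U(W)\}=O(M\log n)$.
\item[(iii)] $\sum_c U((c-\delta,c+\delta))\le4M$, where $c$ ranges over the checkpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Every event time is the anchor of exactly one window, which bounds the number of windows.

(i) Let $[s,e]$ be the interval of the group, and let $c$ be the last checkpoint with $c\le e$. If $c<s$, then $e$ is an event time with $e>c$ and $e\ge c+\delta$, so there is another checkpoint in $(c,e]$. Hence $c\in[s,e]$. The windows that contain $[s,e]$ form a path from the root, and the group belongs to the last of them only. That window contains a checkpoint, so its anchor is one.

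(ii) The windows anchored at checkpoints form a balanced search tree on $q\le2M$ checkpoints. Only $O(q/n^2)$ of them contain more than $n^2$ checkpoints, and these contribute $O(q)$ to the sum. The rest form subtrees of height $O(\log n)$ over disjoint intervals, so each endpoint is counted $O(\log n)$ times in them. The other windows with an anchor form balanced search trees on disjoint ranges of event times, and the same argument applies to each of these trees.

(iii) Checkpoints are at least $\delta$ apart, so each of the $2M$ endpoints is counted at most twice.
\end{proof}

\subsection{The Past and Future Forests}

In all our forests the nodes are nonempty sets of entities. The roots are disjoint, and a node is either a \emph{leaf} or an \emph{inner node} that is partitioned by its two or more children.

Let $W=(a,b)$ have anchor $c$. The \emph{past forest} $A_W$ consists of the blocks of all intervals $[s,c]$ with $a<s\le c$. Its roots are the components at $c$, and its leaves are the blocks of $(a,c]$. We label each inner node $u$ with the smallest time $s(u)$ such that $u$ is together on $[s(u),c]$. Then $a<s(u)\le c$, the set $u$ is a block of $[s(u),c]$, and its children are its nonempty intersections with the components just before $s(u)$. Symmetrically, the \emph{future forest} $B_W$ consists of the blocks of all intervals $[c,e]$ with $c\le e<b$. Each of its inner nodes $v$ is labeled with the largest time $e(v)$ such that $v$ is together on $[c,e(v)]$. Going down, labels strictly decrease in $A_W$ and strictly increase in $B_W$. In general position both forests are binary.

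Let $u$ and $v$ be inner nodes of $A_W$ and $B_W$, respectively. The pair $(u,v)$ is \emph{tight} if $u\cap v$ meets at least two children of $u$ and at least two children of $v$. A tight pair \emph{qualifies} if $|u\cap v|\ge m$ and $e(v)-s(u)\ge\delta$.

\begin{lemma}\label{lem:pairs}
The map $(u,v)\mapsto(u\cap v,[s(u),e(v)])$ is a bijection from the qualifying pairs to the maximal groups that belong to $W$.
\end{lemma}

\begin{proof}
Let $(u,v)$ qualify. As the intersection of a block of $[s(u),c]$ and a block of $[c,e(v)]$, the set $u\cap v$ is a block of $[s(u),e(v)]$. It meets two children of $u$, so it is not together just before $s(u)$. Likewise it is not together just after $e(v)$. Hence it is a maximal group, and it belongs to $W$.

Conversely, let a maximal group $(G,[s,e])$ belong to $W$. The only possible preimage consists of the block $u$ of $[s,c]$ and the block $v$ of $[c,e]$ that contain $G$. Since $G$ is a block of $[s,e]$, we have $G=u\cap v$. Since $G$ is not together just before $s>a$, the node $u$ is inner, $s(u)=s$, and $G$ meets two children of $u$. The same reasoning applies to $v$, so $(u,v)$ qualifies.
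\end{proof}

\section{Computing the Maximal Groups}\label{sec:compute}

We first build the forests of all windows, and then search them for qualifying pairs. We use two known data structures. A forest can be preprocessed in linear time for constant-time lowest common ancestor queries~\cite{lca}. Furthermore, let the $r$ nodes of a given rooted tree start as singleton sets. Then any $q$ operations that unite the set of a node with the set of its parent, or return the topmost node in the set of a node, take $O(r+q)$ time~\cite{gt}.

\subsection{Computing the Forests}\label{sec:forests}

We cannot spend $\Theta(n)$ time on every window, so we store its forests over larger units than entities.

\paragraph{Atoms}
A \emph{piece} of an open interval $J$ is a connected component of the graph formed by the contacts that are alive throughout $J$. A piece is \emph{idle} if none of its entities has a contact with an endpoint in $J$. An idle piece is a component at every time in $J$, and at most $2U(J)$ pieces are not idle.

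Call a window $W$ \emph{small} if $U(W)\le n^2$, and \emph{large} otherwise. The \emph{atoms} of a small window are its non-idle pieces. Its idle pieces are one-node trees in both forests, and we omit them. The atoms of a large window are the single entities. In both cases all stored nodes are unions of atoms, and the number of atoms is
\[
L_W\le\min\{n,2U(W)\}.
\]
We write $\|S\|$ for the number of atoms in a set $S$, and $|S|$ for its number of entities.

We compute the atoms top-down. A small window $W$ keeps the contacts that have an endpoint in $W$, as edges between its atoms. Graph searches on these edges take $O(1+U(W))$ time. They give the components at the anchor and, for each child, its pieces among the atoms of $W$, its atoms, and its edges.

For a large window we obtain the same information in $O(n^2)$ time from the contacts that are alive at its anchor. There are at most $n^2$ of them, and they include all contacts that are alive throughout a child. One sweep over the event times supplies these contacts for all large windows. If the root is small, we compute its atoms directly in $O(n+M)$ time.

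Each atom records its size, one member, and the atoms of the parent window (for the root, the entities) that it consists of. If there is only one of those, we reuse its record. Thus the members of an atom can be listed in time linear in their number.

\paragraph{Restricting a Forest}
A depth-first traversal of a forest $F$ orders the atoms such that every node is a contiguous range. We call this the \emph{$F$-order}. For a set $S$ of atoms within one root, the tree $F|_S$ consists of the distinct nonempty intersections of $S$ with nodes of $F$. We identify each of its nodes with the lowest node of $F$ containing it, whose label it inherits. So the inner nodes of $F|_S$ are the nodes of $F$ of which $S$ meets two or more children. They are lowest common ancestors of consecutive atoms of $S$. Given $S$ in $F$-order, one scan with a stack therefore builds $F|_S$ in $O(\|S\|)$ time.

\paragraph{Combining Two Windows}
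For $W=(a,b)$ we also compute the forest $A^*_W$ of the blocks of all intervals $[s,b)$ with $s\in W$, and the forest $B^*_W$ of the blocks of all intervals $(a,e]$ with $e\in W$. They are labeled and stored in the same way as $A_W$ and $B_W$. For a leaf window they are empty, since all its pieces are idle.

Let $W$ have the children $W_1=(a,c)$ and $W_2=(c,b)$. We first rewrite their forests over the atoms of $W$, adding a one-node tree for each piece that was omitted in the child but not in $W$. We obtain $A_W$ from $A^*_{W_1}$ by adding a root with label $c$ for every component at $c$ that contains two or more roots.

The leaves of $A^*_{W_2}$ are the blocks of $[c,b)$. For $s\le c$, the blocks of $[s,b)$ are the nonempty intersections of these leaves with the blocks of $[s,c]$. So we obtain $A^*_W$ from $A^*_{W_2}$ by replacing each leaf $Z$ by $A_W|_Z$. One pass over the atoms in $A_W$-order sorts all these leaves. The forests $B_W$ and $B^*_W$ are built symmetrically. All this takes $O(1+L_W)$ time.

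\paragraph{Groups That Are Not Interior}
Take $B^*_W$ for the root window, restore the omitted pieces, and add the components at $t_0$ on top. The nodes of this forest are the blocks of all intervals $[t_0,e]$. The maximal groups that start at $t_0$ are therefore $(v,[t_0,e(v)])$ for its inner nodes $v$ and $(v,[t_0,t_\tau])$ for its leaves $v$, as far as they meet the thresholds. The inner nodes of the symmetric forest give the maximal groups that start after $t_0$ and end at $t_\tau$. These are $O(n)$ candidates, and we test each of them.

\paragraph{Analysis}
Apart from $O(n+M)$ time for the sweep and the root, we spend $O(1+\min\{n^2,U(W)\})$ time on a window $W$. Lemma~\ref{lem:windows}(ii) yields the following.

\begin{lemma}\label{lem:forests}
In $O(n+M\log n)$ time we can compute $A_W$ and $B_W$ for all windows, and report the maximal groups that are not interior. Moreover, $\sum_W L_W=O(M\log n)$.
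\end{lemma}

\subsection{Finding the Qualifying Pairs}\label{sec:peel}

Let $A$ and $B$ be two forests on at most $L$ atoms and $n$ entities, with labels $s(\cdot)$ and $e(\cdot)$ that are monotone as above. Suppose that every root of $A$ lies in a root of $B$. We call the instance \emph{unconstrained} if $e(v)-s(u)\ge\delta$ for all inner nodes $u$ of $A$ and $v$ of $B$. If it is not, we assume that the inner nodes of $B$ are given sorted by label.

\paragraph{Heavy Paths}
Connect each inner node of $A$ to a child with the most entities. This partitions $A$ into \emph{heavy paths}. The top node $z$ of a heavy path is \emph{useful} if it is inner, has $|z|\ge m$, and is not contained in a leaf of $B$. If $(u,v)$ qualifies, then the top of the path of $u$ is useful. Let $\Lambda$ be the sum of $\|z\|$ over all useful tops.

We find the useful tops in $O(L)$ time by computing, bottom-up, the size of each node of $A$ and the lowest node of $B$ that contains it. For each useful top $z$ we build $T=B|_z$. This needs the atoms of $z$ in $B$-order. For the roots, one pass over all atoms suffices. All tops above a useful top are useful too, so for any other useful top we get the order by splitting the list of the top directly above it. Finally, unless the instance is unconstrained, one bucket sort by rank in $B$ orders the inner nodes of all trees $T$ by label. The total time is $O(L+\Lambda)$.

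\paragraph{The State of a Path}
Let $z=u_1\supset u_2\supset\dots\supset u_h$ be a heavy path with a useful top. We process it in rounds $i=1,\dots,h-1$. Round $i$ starts with the atoms of $u_i$ present and removes those of $u_i\setminus u_{i+1}$. A traversal of the subtree of $z$ tells us, in $O(\|z\|)$ time, in which round each atom is removed and which child of $u_i$ it then lies in.

In round $i$, an inner node $v$ of $T$ is \emph{waiting} if $e(v)-s(u_i)<\delta$. Otherwise it is \emph{active} if its present atoms contain at least $m$ entities and lie in at least two children, and it is \emph{retired} if they do not. As $i$ grows, $s(u_i)$ decreases and atoms disappear. So a node can move only forward in the sequence waiting, active, retired. All ancestors of a waiting node are waiting. By definition, $(u_i,v)$ qualifies if and only if $v$ is active before the removal in round $i$ and $u_i\cap v$ meets two children of $u_i$. In that case $v$ contains an atom that is removed in round $i$.

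We maintain the following information.
\begin{itemize}
\item Every node $y$ that is not waiting, and whose parent is not retired, has a counter holding the number of entities present in $y$. This includes the leaves.
\item Every active node stores the sum of the counters of its children and the number of them that are nonzero.
\item In the set union structure on $T$, each child of a retired node is united with that node. For any node $y$, the parent of the topmost node in its set is then the nearest proper ancestor of $y$ that is not retired, if there is one. So one query gives this ancestor and its child toward $y$.
\item The present atoms are kept in a doubly linked list in $B$-order.
\end{itemize}
Before the first round we mark all inner nodes as waiting and initialize the counters of the leaves.

\paragraph{One Round}
Round $i$ has three steps.
\begin{enumerate}
\item Wake the marked nodes $v$ with $e(v)-s(u_i)\ge\delta$ in order of decreasing label, so that children come before parents. (In an unconstrained instance all nodes wake in round~1, and any bottom-up order will do.) The counters of the children of $v$ are valid at this point. From them, compute the counter of $v$ and make $v$ active or retired.

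\item From the leaf of each atom to be removed, move repeatedly to the nearest proper ancestor that is not retired. Stop on reaching a waiting node or a node already visited in this round, or when there is no such ancestor. No active node lies above a waiting one. Hence the active nodes visited are exactly those that contain an atom to be removed.

\item The moves of step 2 form a forest; process it bottom-up. For each visited active node $v$, compute how many entities it loses, one of its lost atoms, and whether its lost atoms lie in more than one child of $u_i$. For each move, subtract the number of entities it carries from the counter of the child through which it arrives. Do so also if the move ends at a waiting node. Report $(u_i,v)$ if the lost atoms of $v$ lie in more than one child of $u_i$, or if $v$ keeps an atom. Finally, unlink the removed atoms and retire the visited active nodes that no longer meet the conditions.
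\end{enumerate}
A removed atom below a node $y$ with a counter is carried through all its active ancestors below the parent of $y$, and then to that parent. So the counters stay correct. The atoms that $v$ keeps lie in the child $u_{i+1}$, and those it loses lie in other children. Thus the test in step 3 says precisely that $u_i\cap v$ meets two children of $u_i$, and we report exactly the qualifying pairs.

When $(u_i,v)$ is reported, we know the size of $u_i\cap v$ and one of its atoms. Its atoms are consecutive in the linked list, so we can also list its members in $O(|u_i\cap v|)$ time.

\paragraph{Analysis}
Every inner node of $T$ wakes at most once and retires at most once, each time at a cost proportional to its number of children. Steps 2 and 3 take constant time per removed atom and per visited active node. A visited active node that is not reported loses all its atoms and retires. So the path takes $O(\|z\|)$ time plus constant time per reported pair.

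\begin{lemma}\label{lem:peel}
The $k$ qualifying pairs of $A$ and $B$ can be reported in $O(L+\Lambda+k)$ time, and $\Lambda\le L\log_2(2n/m)$. In an unconstrained instance, $\Lambda$ is also at most the sum of $|u\cap v|$ over the qualifying pairs.
\end{lemma}

\begin{proof}
We have shown the running time. The tops that contain a given atom form a chain in which each has at most half as many entities as the one above. Useful tops have between $m$ and $n$ entities, so at most $1+\log_2(n/m)$ of them contain the atom.

For the last claim, let $z$ be a useful top and let $v$ be the lowest node of $B$ that contains $z$. Then $v$ is inner, and $z\cap v=z$ meets two children of $z$ and two children of $v$. In an unconstrained instance $(z,v)$ therefore qualifies. We charge $\|z\|\le|z\cap v|$ to this pair.
\end{proof}

\subsection{Reporting the Groups}\label{sec:report}

Applying Lemma~\ref{lem:peel} directly to every window would cost $O(M\log^2n)$ time even for an empty output. We avoid this by splitting each window into two unconstrained instances and a third one that is small on average.

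Let $W=(a,b)$ be a window whose anchor $c$ is a checkpoint. An inner node $u$ of $A_W$ is \emph{long} if $c-s(u)\ge\delta$, and an inner node $v$ of $B_W$ is \emph{long} if $e(v)-c\ge\delta$. All inner descendants of a long node are long. We distinguish three kinds of qualifying pairs $(u,v)$.

\paragraph{Case 1: $u$ is long}
Let $A$ consist of the long nodes of $A_W$ and their descendants, and let $B=B_W$. This instance is unconstrained, and its qualifying pairs are the ones we want.

\paragraph{Case 2: $v$ is long and $u$ is not}
We proceed as in Case 1 with past and future exchanged, and discard the pairs in which $u$ is long as well.

\paragraph{Case 3: neither is long}
This case occurs only for $\delta>0$. Delete the proper descendants of all long nodes from both forests. The remaining inner nodes are those that are not long, and they keep their children. So the qualifying pairs of the truncated forests are the ones we want.

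Let $J=W\cap(c-\delta,c+\delta)$. The leaves of the truncated forests are the blocks of $J\cap(-\infty,c]$ and of $J\cap[c,\infty)$, respectively. Using radix sort, we fuse the atoms that share a leaf in both forests. The new atoms are blocks of $J$. We drop those that are whole components at $c$, since they are one-node trees in both forests. This takes $O(L_W)$ time.

Every block of $J$ is a union of pieces of $J$, and a block that contains an idle piece is a component at $c$. Hence at most $\min\{n,2U(J)\}$ atoms remain. We sort the labels and apply Lemma~\ref{lem:peel}, which takes $O(U(J)\log n)$ time plus constant time per pair.

\paragraph{Analysis}
By Lemmas~\ref{lem:windows}(i) and~\ref{lem:pairs}, every interior maximal group is output exactly once. Each is found at most twice, and nothing else is found. By Lemma~\ref{lem:forests}, the terms $O(L_W)$ sum to $O(M\log n)$. By Lemma~\ref{lem:windows}(iii), the terms $O(U(J)\log n)$ of Case 3 also sum to $O(M\log n)$.

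It remains to add up $\Lambda$ over Cases 1 and 2 of all windows. By Lemma~\ref{lem:peel} this sum is at most $2N$. It is also at most $2\log_2(2n/m)\sum_WL_W$. Listing the members of all groups takes $O(N)$ further time. This proves the following theorem.

\begin{theorem}\label{thm:general}
Given $M$ contacts among $n$ entities, with their endpoints in sorted order, all maximal groups can be listed in $O(n+M\log n+N)$ time, and reported in $O(n+M\log n\log(2n/m)+K)$ time.
\end{theorem}

\subsection{Small Size Thresholds}\label{sec:merge}

The second bound of Theorem~\ref{thm:general} is weakest when $m$ is small. For inputs in general position we now give another method for the unconstrained instances, which is best in that range. So let $A$ and $B$ form an unconstrained instance, and let both be binary.

\paragraph{Storing a Set}
For a nonempty set $S$ of atoms within a root of $B$, let $\ell(S)$ be the lowest node of $B$ that contains $S$. The \emph{bundle} of $S$ stores $|S|$, $\ell(S)$, and one atom of $S$. If $|S|<m$ or $\ell(S)$ is a leaf, the bundle is \emph{flat} and holds the atoms of $S$ in an unordered linked list. Otherwise it holds the bundles of the two parts of $S$ in the children of $\ell(S)$.

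We obtain the bundle of a leaf $Z$ of $A$ by building $B|_Z$ and flattening its maximal subtrees with fewer than $m$ entities. For all leaves this takes $O(L)$ time.

\paragraph{Merging Two Bundles}
We treat the inner nodes $u$ of $A$ bottom-up, and compute the bundle of $u$ by merging those of its children $u'$ and $u''$. To merge the bundles of disjoint sets $S'$ and $S''$, we do the following. If one set is empty, we return the other. Otherwise let $v$ be the lowest common ancestor of $\ell(S')$ and $\ell(S'')$.
\begin{enumerate}
\item If $|S'|+|S''|<m$ or $v$ is a leaf, both bundles are flat. We concatenate their lists and return a flat bundle.
\item Otherwise we report $(u,v)$ and divide each of $S'$ and $S''$ between the two children of $v$. We merge recursively in both children, and return the bundle made of the two results.
\end{enumerate}
Dividing a set $S$ takes constant time if $\ell(S)\ne v$, because $S$ then lies in one child. It also takes constant time if the bundle of $S$ is not flat. In the remaining case $\ell(S)=v$ is inner and the bundle is flat, so $|S|<m$. We then scan the list and form the flat bundles of the two parts in $O(m)$ time.

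\begin{lemma}\label{lem:merge}
The $k$ qualifying pairs of an unconstrained instance with binary forests can be reported in $O(L+mk)$ time.
\end{lemma}

\begin{proof}
By induction, every call made for $u$ has $S'=u'\cap y$ and $S''=u''\cap y$ for a node $y$ of $B$. In the first call $y$ is the root containing $u$, and in the others it is a child of the node just reported. If the call reaches step 2, then $S'\cup S''=u\cap v$ has at least $m$ entities and meets both children of $u$ and both children of $v$. So $(u,v)$ qualifies. The two recursive calls work in disjoint subtrees strictly below $v$, so no pair is reported twice.

Conversely, let $(u,v^*)$ qualify, and consider a call with $y\supseteq v^*$, such as the first one. Then $S'\cup S''$ contains $u\cap v^*$. Hence both sets are nonempty, they have at least $m$ entities in total, and $v$ is $v^*$ or an ancestor of it. The call thus reaches step 2. It either reports $(u,v^*)$ or makes a call for a lower node that still contains $v^*$.

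There are at most $L+2k$ calls. Each takes constant time, except for the $k$ calls that report a pair, which take $O(m)$ time.
\end{proof}

We use Lemma~\ref{lem:merge} in Cases 1 and 2 of Section~\ref{sec:report} and leave Case 3 unchanged. The same summation as before gives:

\begin{theorem}\label{thm:small}
Given $M$ contacts among $n$ entities in general position, with their endpoints in sorted order, all maximal groups can be reported in $O(n+M\log n+mK)$ time.
\end{theorem}

\section{Robustness}\label{sec:robust}

Buchin et al.~\cite{bbkss} call two entities \emph{$\alpha$-relaxed directly connected} at time $t$ if they are directly connected at some time in $[t-\alpha/2,t+\alpha/2]$. Their \emph{robust groups} are the groups of this relation. To compute them, they deform the Reeb graph continuously, which may take $\Theta(\tau n^3)$ structural changes. The outcome of this deformation is now known as a smoothing of the Reeb graph, and de Silva et al.~\cite{smoothing} compute smoothings in near-linear time. For our purposes it is enough to smooth the contacts.

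Replace each lifetime $[p,q]$ by $[p-\alpha/2,q+\alpha/2]\cap[t_0,t_\tau]$, and unite the intersecting lifetimes of each pair. A pair has a new contact alive at $t$ exactly when it is $\alpha$-relaxed directly connected at $t$. The new lifetimes are closed, and there are at most $M$ of them. The start times keep their order, as do the end times, so a single merge sorts all endpoints. This takes $O(n+M)$ time, after which Theorems~\ref{thm:general} and~\ref{thm:small} apply. General position now refers to the relaxed relation. It holds, for example, if no two original contacts start at the same time after $t_0$ and no two end at the same time before $t_\tau$.

Since $M=O(\tau n^2)$ and the sorted contacts can be found in $O(\tau n^2\log n)$ time, we arrive at our main result. The case $\alpha=0$ is that of ordinary groups.

\begin{theorem}\label{thm:main}
Consider $n$ trajectories with $\tau$ edges each, and any values of $\eps$, $m$, $\delta$, and $\alpha\ge0$. Let $K$ be the number of maximal robust groups and $N$ their total size. These groups can be listed in $O(\tau n^2\log n+N)$ time and reported in $O(\tau n^2\log n\log(2n/m)+K)$ time. In general position they can also be reported in $O(\tau n^2\log n+mK)$ time.
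\end{theorem}

In particular, some questions about groups can be answered quickly even when there are $\Theta(\tau n^3)$ of them.

\begin{corollary}
We can decide in $O(\tau n^2\log n)$ time whether a robust group exists. We can find the largest size of a robust group of duration at least $\delta$ in $O(\tau n^2\log^2n)$ time.
\end{corollary}

\begin{proof}
If there is no group, then $N=0$ and the listing algorithm stops within a known bound of $O(\tau n^2\log n)$ steps. So a group exists if and only if the algorithm outputs one or exceeds this bound. A binary search over $m$ gives the second claim.
\end{proof}

Theorem~\ref{thm:general} depends on the actual number of contacts. If few entities meet, we can therefore go below quadratic time per time step.

\begin{corollary}
For trajectories in the plane with $M$ contacts, all maximal robust groups can be listed in $O(\tau n^{7/4}\log^{O(1)}n+M\log n+N)$ expected time.
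\end{corollary}

\begin{proof}
Agarwal et al.~\cite[Theorem~1.4]{ams} preprocess $n$ points in $\R^4$ in $O(n^{1+\eta})$ expected time, for any fixed $\eta>0$. The $k$ points in a semialgebraic range of constant complexity can then be reported in $O(n^{3/4}\log^{O(1)}n+k)$ time. During one time step, the motion of an entity is a point in $\R^4$. The motions that are directly connected to a given entity at some but not all times of the step form such a range. We query it for every entity and every step, and find the pairs that are directly connected at $t_0$ in the same way. This reveals all contacts. Each pair returned for a step has a lifetime with an endpoint in that step, so the queries return $O(M)$ pairs in total. Sorting step by step takes $O(M\log n)$ time. We then smooth the contacts and apply Theorem~\ref{thm:general}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

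We have shown that the maximal groups, robust or not, can be listed in $O(\tau n^2\log n)$ time plus time linear in the output, for all parameter values. The cubic term of the earlier bounds is needed only when the output is that large.

For reporting, one would like the bound $O(\tau n^2\log n+K)$ for every $m$. Theorem~\ref{thm:main} gives it for constant $m$ in general position, for $m=\Omega(n)$, and whenever $K=\Omega(\tau n^2\log^2n)$. In the remaining cases we are within a factor $O(\log(2n/m))$ of it, and we have neither proved nor disproved it.

We also do not prove that the term $\tau n^2\log n$ is necessary. Lowering its exponent would, however, have consequences beyond grouping. For $d=1$, $\tau=1$, $\eps=\delta=0$, and $m=3$, a group exists exactly when three of $n$ given lines meet within a vertical strip. An $O(\tau n^{2-\eta}+N)$ time algorithm would thus detect three concurrent lines in truly subquadratic time. Finally, we have not implemented our algorithms, and it would be interesting to see how they compare with the simpler method of~\cite{bbkss} on real data.

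\end{document}
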